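# Robust online change detection in high dimensions: sharp delays and a new lower bound for Huber contamination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a polynomial-time detector for a mean change in a heavy-tailed, Huber-contaminated stream in $\mathbb R^p$. It works down to the optimal, dimension-free jump size. It needs neither independent coordinates nor knowledge of the jump. Its delay is minimax optimal up to constants over a wide high-dimensional range, and for all detectable jumps in fixed dimension. This improves the main theorems of Tang, Chen, Li and Yu. We also prove a new lower bound on the cost of contamination, which rules out the sample complexity that Canonne, Hopkins, Li, Liu and Narayanan proposed for Gaussian mean testing in Huber's model.

## 1. Setting and previous results

We observe independent $X_i\sim(1-\varepsilon_i)F_i+\varepsilon_iH_i$ in $\mathbb R^p$, where $\varepsilon_i\le\varepsilon$ and the $H_i$ are arbitrary. The inlier laws $F_i$ may vary with $i$ and have covariance $I$. For a fixed $M\ge1$, we assume one of the following for every centred inlier $\xi$ and unit vector $u$:

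- **(P)** $\|\langle\xi,u\rangle\|_{L^v}\le M$, where $v\ge2$.
- **(G)** $\|\langle\xi,u\rangle\|_{L^q}\le Mq^{1/\theta}$ for all $q\ge2$, where $0<\theta\le2$.

After a change of $M$, these classes contain the independent-coordinate classes of [1]. This follows from the Marcinkiewicz–Zygmund inequality for (P), and for (G) from the bound $\|\sum u_j\xi_j\|_{L^q}\lesssim\sqrt q+q^{1/\theta}$ for independent sub-Weibull coordinates [11].

The inlier mean is constant up to time $\Delta$ and then jumps by a vector of norm $\kappa$. Both means are unknown. A stopping rule $\tau$ is *$\alpha$-valid* if $\mathbb P(\tau<\infty)\le\alpha$ on every stream without a change. Put $L=\log(2\Delta/\alpha)$ and define:

| | $b=b(\varepsilon)$ | $R$ for $\kappa\le1$ | $R$ for $\kappa>1$ |
|---|---|---|---|
| (P) | $\varepsilon^{1-1/v}$ | $\kappa^2$ | $\min\{\log(e\kappa),\log(1/\varepsilon)\}$ |
| (G) | $\varepsilon\log^{1/\theta}(1/\varepsilon)$ | $\kappa^2$ | $\min\{\kappa^\theta,\log(1/\varepsilon)\}$ |

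Constants $c,C$, and those in $\lesssim$, depend at most on $(v,M)$ or $(\theta,M)$.

**Change detection.** The best results we know in this model are those of Tang, Chen, Li and Yu [1]. For $p=1$ they prove delay $O(1+L/R)$ when $\kappa\gtrsim b$ under (P), or $\kappa\gtrsim b\log(1/\varepsilon)$ under (G). They show that $\kappa\gtrsim b$ is necessary, and their delay lower bound has order $\log(1/\alpha)/R$.

For $p>1$ they require independent coordinates, knowledge of $\kappa$ up to constants, and $\kappa\gtrsim\varepsilon\sqrt p$ times logarithms. Up to polylogarithmic factors, their delay is:

- $1+\sqrt p/\kappa^2+\sqrt p/\kappa$ under (G);
- $p^{1+2/v}\kappa^{-4/v}+p\kappa^{-v/(v-1)}$ under (P), for $v\ge4$ and moderate $\kappa$.

They conjecture that the slower decay in $\kappa$ reflects the difficulty caused by heavy tails.

**Robust testing.** For Gaussian inliers and $\kappa\lesssim1$, Canonne et al. [2] test $\mu=0$ against $|\mu|\ge\kappa$ in polynomial time with $\tilde O(\sqrt p/\kappa^2+p\varepsilon^2/\kappa^4)$ samples, even under adaptive corruption. They prove a matching lower bound for low-degree tests in Huber's model. For oblivious adversaries, whose outliers may be dependent, they find the sample complexity
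$$\tilde\Theta\Big(\frac{\sqrt p}{\kappa^2}+\frac{p\varepsilon^3}{\kappa^4}+\min\Big\{\frac{(p\varepsilon)^{2/3}}{\kappa^{8/3}},\frac{p\varepsilon}{\kappa^2}\Big\}\Big).\tag{1}$$
In Huber's model they prove the first two terms necessary. They conjecture a separation from the oblivious model, and pose the open problem of showing that these two terms suffice.

Li and Neykov [3] treat constrained Gaussian signals. Li, Chen, Wang and Yu [4] treat offline change tests with heavy tails. Robust estimation [5] gives dimension-free thresholds, but needs order $p/\kappa^2$ observations.

## 2. Results

**Theorem 1.** There is an absolute $\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$, there is an $\alpha$-valid rule $\tau$ with the following properties. It takes polynomial time per step and uses only $\varepsilon$, $\alpha$ and the class parameters.

Suppose $\kappa\ge Cb$. Let $D$ be either of
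$$D_1=\frac{L}{\min(\kappa^2,1)}+\frac{\sqrt{pL}}{\kappa^2}+\frac{p\,b^2}{\kappa^4},\qquad D_2=1+\frac LR+\frac p{\kappa^2}.$$
If also $\kappa\ge C\varepsilon\sqrt p$, and the class is (G) or (P) with $v\ge4$, one may take $D=D_3=L(1+\sqrt p/\kappa^2)$. Then for every integer $J\ge1$ with $CJD\le\Delta$,
$$\mathbb P(\Delta<\tau\le\Delta+CJD)\ge1-\alpha-2^{-J}.$$
For $p=1$ one may allow $\varepsilon\le1/10$. The delay is then at most $C(1+L/R)$ with probability $1-\alpha$, whenever this bound is at most $\Delta$.

**Theorem 2.** Let $\alpha\le1/100$ and $\varepsilon\le1/10$, and let $M$ exceed a constant depending on $v$ or $\theta$. Let $\tau$ be $\alpha$-valid.

(a) If $0<\kappa\le cb$, then for every $\Delta$ some stream with jump $\kappa$ has $\mathbb P(\tau<\infty)\le\alpha$.

(b) Let $d,N$ be positive integers with $d^2\le N$. Put $L=\log(2N/\alpha)$ and suppose $d\le c(L/R+\sqrt{pL}/\kappa^2)$. Then some stream with jump $\kappa$ at some $\Delta\in[N,2N]$ has $\mathbb P(\tau\le\Delta+d)\le1/4$.

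The inliers in these streams have independent coordinates.

**Theorem 3.** Let $0<\varepsilon\le10^{-3}$, $\varepsilon\le\kappa\le1$ and $p\ge\varepsilon^{-4}$. Observe $n$ independent points with laws $(1-\varepsilon)N(\mu,I)+\varepsilon H_i$. In each case below, every test of $\mu=0$ against $\kappa\le|\mu|\le3\kappa$ has worst-case type I and type II errors summing to at least $0.9$.

(a) The $H_i$ are all equal (Huber's model), and $n\le c(p\varepsilon)^{2/3}/\kappa^2$.

(b) The $H_i$ may differ, and $n\le c\min\{(p\varepsilon)^{2/3}/\kappa^{8/3},\ p\varepsilon^2/\kappa^2\}$.

For such $n$, any $\Delta$ and any $\alpha$-valid $\tau$, some stream with Gaussian inliers and jump in $[\kappa,3\kappa]$ has $\mathbb P(\tau\le\Delta+n)\le\alpha+0.1$.

### What is new

1. **Sharp delay.** Fix the miss probability and take the worst case over $\Delta\in[N,2N]$, with $N$ at least the square of the delay. For $\kappa\ge Cb$, the minimax delay is
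$$\asymp\ 1+\frac LR+\frac{\sqrt{pL}}{\kappa^2}$$
whenever $b^4p/L\lesssim\kappa^4\lesssim1+p/L$, and for all such $\kappa$ when $p$ is bounded. This also closes both logarithmic gaps of [1] for $p=1$.

2. **Weaker assumptions and faster detection.** The threshold $\varepsilon\sqrt p$ becomes the optimal $b(\varepsilon)$. Independence of coordinates, knowledge of $\kappa$ and the restriction $v\ge4$ are removed. The bound $D_3$ shows that the slower polynomial rates in [1] are not intrinsic. For example, at $\kappa\asymp1$ the factor $p^{1+2/v}$ becomes $\sqrt p$.

3. **The Huber rate proposed in [2] is false.** Take $\kappa$ constant and $p=\varepsilon^{-6}$. The first two terms of (1) are $O(p^{1/2})$, but Theorem 3(a) requires $\Omega(p^{5/9})$ samples.

4. **The point at which contamination costs delay.** Under (G) with $\kappa\asymp1$, Theorems 1 and 3 locate it at $\varepsilon=p^{-1/4}$, up to logarithms and powers of $L$.

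We do not determine the exact delay outside the ranges in item 1, and we do not optimise $\varepsilon_0$. Under (G), the last term of $D_1$ is within a power of $\log(1/\varepsilon)$ of the low-degree testing bound of [2].

**Method.** We find a direction that is only weakly correlated with the jump, and test along it on fresh data. False alarm control is then one-dimensional, and the high-dimensional step needs only constant success probability.

## 3. Testing along a fixed direction

A *sample of level $\eta$ and mean $\mu$* consists of independent triples $(\xi_i,\text{flag}_i,Y_i)$ such that:

- each index is flagged with probability at most $\eta$;
- unflagged indices have $Y_i=Y_i^*:=\mu+\xi_i$;
- $\xi_i$ is centred, has covariance $I$, and satisfies (P) or (G) with constant $\sqrt2M$.

Only the $Y_i$ are observed. Write $B$ for the flagged set. Differences $(X_j-X_i)/\sqrt2$ over disjoint pairs with a common mean difference form such a sample, of level $2\varepsilon$.

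For $0<\eta<1$ define, under (P) and (G) respectively,
$$t(\eta)=\min\{\eta^{-1/2},2M\eta^{-1/v}\},\qquad t(\eta)=\min\{\eta^{-1/2},4M(2+\log(1/\eta))^{1/\theta}\}.$$
This function is nonincreasing, with $t\ge1$ and $\eta t^2\le1$. Also $\eta t(\eta)\asymp b(\eta)$ for $\eta\le1/5$. We read $\eta t(\eta)$ as $0$ at $\eta=0$.

For one of $q=2$, $v$ or $2+\log(1/\eta)$, every unit $u$ satisfies $\|\langle\xi_i,u\rangle\|_{L^q}\le t\eta^{1/q}$. For $A\succeq0$, diagonalisation and Minkowski's inequality give $\|\xi_i^\top A\xi_i\|_{L^{q/2}}\le t^2\eta^{2/q}\operatorname{tr}A$. By the Markov and Hölder inequalities, for any event $E$ of probability at most $\eta$,
$$\mathbb P(\xi_i^\top A\xi_i>t^2\operatorname{tr}A)\le\eta,\qquad \mathbb E|\langle\xi_i,u\rangle|1_E\le\eta t,\qquad \mathbb E\langle\xi_i,u\rangle^21_E\le\eta t^2.\tag{2}$$

The next lemma uses standard truncation and median arguments; compare [1, 13].

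**Lemma 4.** Fix a unit vector $u$ and $\ell>0$. Take a sample of size $n$ and level $\eta$, and let $a=\langle\mu,u\rangle$. There are tests A and B such that each rejects with probability at most $2e^{-\ell}$ if $a=0$. Each rejects with probability at least $1-2e^{-\ell}$ under its condition below.

- **A:** $\min(|a|,1)>24r$, where $r=\eta t(\eta)+\sqrt{\ell/n}$ and $\eta+\ell/n<1$.
- **B:** $\eta':=e^{-2\ell/n}/4-\eta>0$ and $|a|>2t(\eta')$.

*Proof.* Let $y_i=\langle Y_i,u\rangle$. Test A accepts if $\eta+\ell/n\ge1$. Otherwise put $t=t(\eta+\ell/n)$, let $\psi$ clip to $[-2t,2t]$, and reject when $|n^{-1}\sum\psi(y_i)|>12r$.

If $|a|\le1$, then (2) gives
$$|\mathbb E\psi(y_i)-a|\le4\eta t+(\eta+\ell/n)t\le5r,\qquad \mathbb E\psi(y_i)^2\le6.$$
Since $t\ell/n\le\sqrt{\ell/n}$, Bernstein's inequality puts the average within $12r$ of $a$, except with probability $2e^{-\ell}$. The case $|a|>1$ follows because $\psi$ is monotone.

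Test B rejects if $\eta'>0$ and more than half of the $|y_i|$ exceed $t(\eta')$. Under either hypothesis, each observation falls on the wrong side with probability at most $\eta+\eta'$. The error is therefore at most $2^n(\eta+\eta')^{n/2}=e^{-\ell}$. ∎

## 4. Finding a direction

In this section all constants are absolute, and $\kappa=|\mu|$. The sample has size $n$ and level $\eta\in[1/n,\eta_0]$, with $\eta_0$ small.

Let $m_4\ge1$ be the bound on directional $L^4$ norms supplied by the class, or $\infty$ if there is none. Put
$$k=\eta n,\quad t=t(\eta),\quad \sigma=\min(t,m_4^2),\quad S=\sum_i\xi_i,$$
$$\delta=\sigma\sqrt{np}+t^2p+kt^2+n\kappa^2.$$
Note that $t^2\le kt^2\le n$.

An estimate holds *typically* if it fails with probability at most $10^{-3}$ for a suitable implied constant. Each argument below uses fewer than fifty such estimates. By Markov's inequality, typically $|B|\lesssim k$, $|S|\lesssim\sqrt{np}$ and $|\langle S,\mu\rangle|\lesssim\kappa\sqrt n$.

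### 4.1 Two spectral estimates

The first estimate adapts the barrier method of [8].

**Lemma 5.** Let $G$ be a fixed matrix with $p$ columns. Put $\lambda=\|G\|^2$, $\nu=\|G\|_F^2$ and $\zeta_i=G\xi_i$. Typically there is $U\subset[n]$ with $|U^c|\lesssim k$ and
$$\Big\|\sum_{i\in U}\zeta_i\zeta_i^\top\Big\|\le n\lambda+C\big(\sigma\sqrt{n\lambda\nu}+t^2\nu\big),\qquad \Big|\sum_{i\notin U}\zeta_i\Big|^2\lesssim kt^2(\nu+k\lambda).\tag{3}$$

*Proof.* Assume $G\neq0$ and set
$$\Sigma=GG^\top,\qquad \phi=\min\Big\{\frac1{2t^2},\frac1\sigma\sqrt{\frac\nu{n\lambda}}\Big\},\qquad h=\lambda(1+2\sigma^2\phi),\qquad x_i=\frac{10^4\nu}\phi+ih.$$
Start from $A_0=0$ and track the potential $\Phi_i=\operatorname{tr}\Sigma(x_iI-A_i)^{-1}$. Stop if it exceeds $\phi$.

At step $i$, put $Q=(x_iI-A_{i-1})^{-1}$. If $\zeta_i^\top Q\zeta_i>t^2\phi$, discard $i$ and set $A_i=A_{i-1}$. Otherwise keep $i$ and set $A_i=A_{i-1}+\zeta_i\zeta_i^\top$. Since $\operatorname{tr}\Sigma Q\le\Phi_{i-1}\le\phi$, (2) bounds the conditional probability of a discard by $\eta$.

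For a kept index, $\zeta_i^\top Q\zeta_i\le1/2$. Hence $A_i\prec x_iI$, and the Sherman–Morrison formula gives
$$\Phi_i\le\operatorname{tr}\Sigma Q+1_{\rm kept}\,\lambda\,\zeta_i^\top Q^2\zeta_i\,(1+2\zeta_i^\top Q\zeta_i).$$
The last term has conditional mean at most $h\operatorname{tr}\Sigma Q^2$. When $\sigma=t$, this follows from the rule for keeping an index. When $\sigma=m_4^2$, it follows from Cauchy–Schwarz and $\|\xi_i^\top A\xi_i\|_{L^2}\le m_4^2\operatorname{tr}A$.

Also $\operatorname{tr}\Sigma Q\le\Phi_{i-1}-h\operatorname{tr}\Sigma Q^2$. The stopped potential is therefore a nonnegative supermartingale starting at $10^{-4}\phi$. With probability at least $1-10^{-4}$ we never stop, and then $\|A_n\|\le x_n$. This is the first bound, with $U$ the kept set.

The expected number of discards is at most $k$. By (2), $\sum\xi_i1_{\{i\text{ discarded}\}}$ is the sum of a predictable part of norm at most $kt$ and a martingale whose second-moment matrix is at most $kt^2I$. Applying $G$ and Markov's inequality gives the other claims. ∎

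The second estimate uses PAC-Bayesian smoothing, as in [9].

**Lemma 6.** Let $\kappa\le1$ and $f(x)=\min(x^2,16t^2)$. Typically, $\sum_if(\langle Y_i^*,u\rangle)\ge n-C\delta$ for all unit $u$.

*Proof.* Fix $z$ with $|z|\le2$. The event $|\langle\xi_i,z\rangle|\le2t$ has probability at least $1-\eta$, and on it $f$ does not truncate $\langle Y_i^*,z\rangle$. Expanding the square and using (2),
$$\mathbb Ef(\langle Y_i^*,z\rangle)\ge|z|^2-12\eta t^2.$$
Moreover $\mathbb Ef(\langle Y_i^*,z\rangle)^2\lesssim\sigma^2$, because $f(x)^2\le\min(x^4,16t^2x^2)$.

Let $Z(z)=\sum_i[\mathbb Ef(\langle Y_i^*,z\rangle)-f(\langle Y_i^*,z\rangle)]$ and $s=\sigma^{-1}\sqrt{p/n}$. The inequality $e^{-x}\le1-x+x^2/2$ for $x\ge0$ gives $\mathbb Ee^{sZ(z)}\le e^{Cp}$. So typically the average of $e^{sZ}$ over the ball of radius 2 is at most $e^{C'p}$.

The unit ball centred at $u$ occupies a fraction $2^{-p}$ of that ball. Let $g$ be uniform in the unit ball at the origin. Jensen's inequality gives $\mathbb E_gZ(u+g)\lesssim p/s$ for all unit $u$ simultaneously. Since $\mathbb Egg^\top=I/(p+2)$,
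$$\sum_i\mathbb E_gf(\langle Y_i^*,u+g\rangle)\ge n+\frac{np}{p+2}-12kt^2-C\sigma\sqrt{np}.$$
By concavity and subadditivity of $\min(\cdot,16t^2)$, the left side is at most
$$\sum_if(\langle Y_i^*,u\rangle)+\sum_i\min\Big\{\frac{|Y_i^*|^2}{p+2},16t^2\Big\}.$$
The second sum has mean at most $n(p+\kappa^2)/(p+2)$ and variance $O(n\sigma^2)$. Chebyshev's inequality finishes the proof. ∎

### 4.2 The algorithm

The *deficiency* of $w\in[0,1]^n$ is $\sum(1-w_i)$. Choose $K=C_1k$ so that typically $|U^c|+|B|\le K$ in Lemma 5. Let $K'=\lceil C_2k\rceil$, with $C_2$ fixed in the proof of Proposition 8. Take $\eta_0$ small enough that $K,K'\le n/18$.

The algorithm uses two independent samples $(Y_i)$ and $(Y_j')$, each of size $n$. Primes on $\xi,\zeta,S,U,B$ refer to the second sample.

**Step 1.** Among weights $w$ of deficiency at most $K$, minimise $\lambda=\|\sum w_iY_iY_i^\top\|$. This is a semidefinite program, and additive accuracy 1 suffices. If $n\ge t^2p$, set $T=[n]$ and go to Step 4.

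**Step 2.** Let $G$ have rows $\sqrt{w_i}\,Y_i^\top$, so that $\|G\|^2=\lambda$. Put $\nu=\|G\|_F^2$ and $V_j=GY_j'$. Let $\Lambda^2=C(n\lambda+t^2\nu)$, with $C$ large enough that $\Lambda^2$ dominates the first bound in (3). Run the following standard filter [10], starting from $w'=\mathbf 1$.

- Let $\hat a$ be the $w'$-weighted mean of the $V_j$.
- Let $(\Gamma,x)$ be a top eigenpair of $\sum w_j'(V_j-\hat a)(V_j-\hat a)^\top$, with $|x|=1$. Stop if $\Gamma\le64\Lambda^2$.
- Otherwise put $s_j=\langle V_j-\hat a,x\rangle^2$, multiply each positive $w_j'$ by $1-s_j/\max_{l:w_l'>0}s_l$, and repeat.

Each round zeroes a weight, so there are at most $n$ rounds.

**Step 3.** Form $T$ by deleting from $[n]$ the $K'$ indices with the largest $|\hat a_i|$.

**Step 4.** Put $z=\sum_{i\in T}w_iY_i$ and output $u=z/|z|$. If any quantity is undefined, output an arbitrary unit vector.

**Lemma 7.** Typically $\lambda\le n+C\delta$, and every $T$ with $|T^c|\le K'$ satisfies
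$$\Big|\sum_{i\in T}w_iY_i-n\mu-S\Big|\lesssim\sqrt{k\delta}.$$

*Proof.* Take $U$ from Lemma 5 with $G=I$. Then
$$\Big|\sum_UY_i^*-n\mu-S\Big|\lesssim\sqrt{k\delta},\qquad\Big|\sum_U\xi_i\Big|\lesssim\sqrt{np}+kt.$$
Since $\kappa(\sqrt{np}+kt)\lesssim\delta$, expanding $Y_i^*=\mu+\xi_i$ gives $\|\sum_UY_i^*Y_i^{*\top}\|\le n+C\delta$. The weights $1_{U\setminus B}$ are feasible in Step 1, so $\lambda\le n+C\delta$.

Let $(\bar w,y)$ be either $(w,Y)$ or $(1_U,Y^*)$. Suppose $0\le x\le\bar w$ and $\sum x_i\lesssim k$. We claim that $\|\sum x_iy_iy_i^\top\|\lesssim\delta$.

If $\kappa>1$, then $n\le\delta$ and the claim is immediate. Otherwise, note that $\bar w-x$ has deficiency $O(k)$ and $y=Y^*$ off $B$. Lemma 6 gives, for every unit $u$,
$$\sum(\bar w_i-x_i)\langle y_i,u\rangle^2\ge\sum f(\langle Y_i^*,u\rangle)-Ckt^2\ge n-C\delta.$$
Subtracting this from the upper bound $n+C\delta$ proves the claim.

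Cauchy–Schwarz now gives $|\sum x_iy_i|\lesssim\sqrt{k\delta}$. Apply this to both sums on the right of
$$\sum_Tw_iY_i-\sum_UY_i^*=\sum_{T\cap(B\cup U^c)}w_iY_i-\sum_U(1-w_i1_{\{i\in T\setminus B\}})Y_i^*.\qquad∎$$

**Proposition 8.** Put $\gamma=\kappa^2/(\kappa+\sqrt{p/n})$. Suppose $\gamma\ge C_0(\eta t+n^{-1/2})$ for a large absolute $C_0$. Then $\langle u,\mu\rangle\ge c\gamma$ with probability at least $1/2$.

*Proof.* Since $\eta t^2\le1$ and $\eta t\le\kappa$, we have $k\delta\lesssim n^2\kappa^2+np$. Lemma 7 gives $|z|\lesssim n\kappa+\sqrt{np}$. It therefore suffices to prove $\langle z,\mu\rangle\ge n\kappa^2/2$.

Put $\omega=t\sqrt{p/n}+t\kappa+\kappa^2$. The hypothesis implies
$$\kappa\sqrt n+k\omega\le(3/C_0+\eta_0)\,n\kappa^2.\tag{4}$$

*Case $n\ge t^2p$.* Here $k\delta/n^2\lesssim\eta t\sqrt{p/n}+\eta^2t^2+\eta\kappa^2$. This is a small multiple of $\kappa^2$ when $C_0$ is large and $\eta_0$ is small. Lemma 7 and (4) give the claim.

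*Case $n<t^2p$.* Now $\lambda\lesssim t^2p+n\kappa^2$, and typically
$$\nu\le\sum|Y_i^*|^2+|B|\lambda\lesssim n(p+\kappa^2)+k\lambda.$$
Hence $\Lambda^2\lesssim t^2np+n^2\kappa^2$, and so $\Lambda\lesssim n\omega$.

Condition on the first sample and put $a=G\mu$. Apply Lemma 5 to $G$ and the second sample, and let $U_0=U'\setminus B'$. Then $|U_0^c|\le K$, and $V_j=a+\zeta_j'$ on $U_0$.

We show inductively that the filter removes no more weight from $U_0$ than from its complement. While this holds, $W:=\sum_{U_0}w_j'\ge n-2K\ge16K$. By the definition of $\hat a$,
$$W(\hat a-a)=\sum_{U_0}w_j'\zeta_j'+\sum_{U_0^c}w_j'(V_j-\hat a).\tag{5}$$
Cauchy–Schwarz gives $\sqrt W|\langle\hat a-a,x\rangle|\le\Lambda+\sqrt\Gamma/4$. If $\Gamma>64\Lambda^2$, it follows that
$$\Big(\sum_{U_0}w_j's_j\Big)^{1/2}\le2\Lambda+\sqrt\Gamma/4\le\sqrt\Gamma/2.$$
Since $\sum_jw_j's_j=\Gamma$, the update preserves the induction hypothesis.

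At termination, the last sum in (5) has norm $O(\sqrt k\Lambda)$. The first sum differs from $\sum_{U'}\zeta_j'$ by $O(\sqrt k\Lambda)$, again by Cauchy–Schwarz. By (3), $\sum_{U'}\zeta_j'$ differs from $GS'$ by $O(\sqrt k\Lambda)$. Therefore
$$\hat a=a+GS'/W+e,\qquad |e|\lesssim\sqrt k\,\omega.\tag{6}$$

The vector $S'$ is independent of the first sample. By (2) and Markov's inequality, typically all but $O(k)$ indices $i$ satisfy
$$i\notin B,\qquad|\langle\xi_i,\mu\rangle|\le t\kappa,\qquad|\langle\xi_i,S'\rangle|\le t|S'|,\qquad|e_i|\le|e|/\sqrt k.$$
Choose $C_2$ so that there are at most $K'$ exceptions. For the other indices, (6) and the typical bounds on $|S'|$ and $\langle S',\mu\rangle$ give $|\hat a_i|\lesssim\omega$. By Step 3, this bound then holds for every $i\in T$.

Given the first sample, $\mathbb E|(GS')_i|\le\sqrt{n\lambda}\lesssim n\omega$. Thus typically $\sum_B|(GS')_i|/W\lesssim k\omega$. By (6), the surviving outliers satisfy
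$$\sum_{T\cap B}w_i|\langle Y_i,\mu\rangle|\le\sum_{T\cap B}|a_i|\lesssim k\omega.$$

The inlier weights $w1_{T\setminus B}$ have deficiency $O(k)$, so
$$\sum_{T\setminus B}w_i\langle Y_i,\mu\rangle\ge n\kappa^2-Ck(\kappa^2+t\kappa)-|\langle S,\mu\rangle|-\sum_i|\langle\xi_i,\mu\rangle|1_{\{|\langle\xi_i,\mu\rangle|>t\kappa\}}.$$
By (2), the last sum is typically $O(kt\kappa)$. Altogether $\langle z,\mu\rangle\ge n\kappa^2-C(\kappa\sqrt n+k\omega)$, and (4) finishes the proof. ∎

The next test is needed only for $D_3$.

**Lemma 9.** Let $E_n=n\sqrt p+k(\sigma\sqrt{np}+t^2p+kt^2)$. Using $2n\lceil8\ell\rceil$ observations, one can test $\mu=0$ against $n^2\kappa^2\ge CE_n$ in polynomial time, with both errors at most $e^{-\ell}$.

*Proof.* Apply Step 1 separately to two samples of size $n$. By Lemma 7 with $T=[n]$, the weighted sums are $z=n\mu+S+e$ and $z'=n\mu+S'+e'$, where typically
$$|e|^2+|e'|^2\lesssim E_n+\eta n^2\kappa^2.$$
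By independence, typically $|\langle S,S'\rangle|\lesssim n\sqrt p$ and $|\langle S,e'\rangle|+|\langle S',e\rangle|\lesssim\sqrt n(|e|+|e'|)$. Expanding the product and taking $\eta_0$ small,
$$|\langle z,z'\rangle-n^2\kappa^2|\le n^2\kappa^2/2+C_3E_n$$
with probability at least $3/4$. Vote to reject if $\langle z,z'\rangle>C_3E_n$, and take the majority of $\lceil8\ell\rceil$ independent votes. Hoeffding's inequality bounds the errors. ∎

## 5. Proof of Theorem 1

**The rule.** At time $s$, form $Y_i=(X_{s+1-i}-X_i)/\sqrt2$ for $i\le s/2$, as in [1]. Put $\ell=\log(10s^4/\alpha)$. For every $n\le s/2$, do the following.

1. Reserve the first $n$ differences as a test block.
2. Cut the rest into consecutive blocks of length $2n$. Compute a direction from each, at level $\eta=\max(2\varepsilon,1/n)$. If $p=1$, simply use $u=1$.
3. Run tests A and B on the test block along each direction, at level $2\varepsilon$.
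4. Run the test of Lemma 9 on the first $2n\lceil8\ell\rceil$ differences.

Skip any computation that lacks data, and skip those from Section 4 if $\eta>\eta_0$. Stop at the first rejection.

**Validity.** Each direction is independent of its test block. So, before a change, the probability of a rejection at time $s$ is at most $5s^2e^{-\ell}=\alpha/(2s^2)$. These bounds sum to less than $\alpha$.

**Power.** Consider time $s=\Delta+N$ with $N\le\Delta$. Then $\ell\asymp L$, and the first $N$ differences have a common inlier mean $\mu$ of norm $\kappa/\sqrt2$. The probability of an alarm by time $\Delta$, plus $2e^{-\ell}$, is at most $\alpha$.

For $D_1$ and $D_2$, take $N=(2J+1)n$. When Proposition 8 applies, one of the first $J$ directions has $\langle u,\mu\rangle\ge c\gamma$, except with probability $2^{-J}$. Here $\gamma\asymp\min\{\kappa,\kappa^2\sqrt{n/p}\}$.

*Bound $D_1$.* Take $n=\lceil CD_1\rceil$. Since $\kappa\ge Cb$, the quantity $\gamma$ exceeds any prescribed multiple of $b+\sqrt{\ell/n}$ once $C$ is large. As $\eta t(\eta)\lesssim b+n^{-1/2}$, Proposition 8 applies. In test A, $r\le\sqrt{2\varepsilon}+\sqrt{\ell/n}<1/24$ for small $\varepsilon_0$. The power condition of test A therefore holds.

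*Bound $D_2$.* If $\kappa\le C'$ for a fixed $C'$, then $D_1\lesssim D_2$. So let $\kappa>C'$ and take $n=\lceil CD_2\rceil$. Then $\gamma\gtrsim\kappa$, and Proposition 8 applies for large $C'$.

By increasing $C$ we ensure $2\ell/n\le c'R$, with $c'$ as small as we wish. In particular $e^{-2\ell/n}\ge\sqrt{8\varepsilon}$. For any $\varepsilon\le1/10$, this gives
$$\eta'=e^{-2\ell/n}/4-2\varepsilon\ge e^{-c'R}/40.$$
Thus $t(\eta')\lesssim(e\kappa)^{c'/v}$ under (P), and $t(\eta')\lesssim(1+c'\kappa^\theta)^{1/\theta}$ under (G). For small $c'$ and large $C'$, the power condition of test B holds.

*Bound $D_3$.* If $b^2\sqrt p\le\kappa^2$, then $D_1\lesssim D_3$. Otherwise take $n=\lceil C\sqrt p/\kappa^2\rceil$ and $N=2n\lceil8\ell\rceil$.

Since $b^2\lesssim\varepsilon$, we have $n\ge1/\varepsilon$, so $\eta=2\varepsilon$. From $\varepsilon^2p\lesssim\kappa^2<b^2\sqrt p$ we get $\sqrt p\lesssim t^2$. The moment assumption gives $\sigma\lesssim1$ and $\eta t^4\lesssim1$. Hence
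$$\frac{E_n}{n^2}=\frac{\sqrt p}n+\eta\sigma\sqrt{\frac pn}+\frac{\eta t^2p}n+\eta^2t^2\lesssim\frac{\sqrt p}n+\varepsilon^2p+b^2.$$
This is a small multiple of $\kappa^2$, so Lemma 9 applies.

*The case $p=1$.* Take $N=n=\lceil C(1+L/R)\rceil$ and $u=1$. If $\kappa>C'$, use test B as above. If $\kappa\le C'$, then $\kappa\ge Cb$ forces $\varepsilon\le\varepsilon_0$ for large $C$, and test A applies. ∎

## 6. Proof of Theorem 2

Coordinates that we do not specify are independent standard Gaussians.

**(a)** This is a unit-variance version of the construction in [1]. Put $x=\kappa/(2\varepsilon)$ and $s^2=(1-\varepsilon)^{-1}-\varepsilon x^2$. For small $c$, we have $s^2\in[0,2]$. In the first coordinate use
$$F_\pm=(1-\varepsilon)N(0,s^2)+\varepsilon\delta_{\pm x},\qquad H_\pm=(1-\varepsilon)\delta_{\mp x}+\varepsilon\delta_0.$$
The laws $F_\pm$ have variance 1 and means $\pm\kappa/2$. Their centred $L^q$ norms are $O(\sqrt q+x\varepsilon^{1/q})$, so they belong to the class. The two contaminated laws coincide. The stream with a change therefore has the same law as a stream without one.

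**(b)** We use a change of measure over disjoint windows, in the manner of Lai [7]. Logarithmic growth of the delay with the horizon was shown in a different formulation by Huang and Veeravalli [6].

Fix an i.i.d. null law $\mathbb P_0$. There are at least $N/d\ge\sqrt N$ disjoint windows $(\Delta,\Delta+d]$ with $\Delta\in[N,2N]$. One of them contains $\tau$ with $\mathbb P_0$-probability at most $\alpha/\sqrt N$.

Let $\mathbb P_1$ be a mixture of streams that agree with $\mathbb P_0$ up to this $\Delta$ and then change. Let $Z$ be its likelihood ratio on the window. If $\mathbb E_0Z^2\le e^{L/4}$, Cauchy–Schwarz gives
$$\mathbb P_1(\tau\le\Delta+d)\le\alpha+(\alpha/\sqrt N)^{1/2}(2N/\alpha)^{1/8}\le\alpha+2^{1/8}\alpha^{3/8}<1/4.$$
Some member of the mixture then satisfies the same bound. It remains to give one construction for each term.

*Dimension.* Change from $N(0,I)$ to $N(\mu,I)$, with $\mu$ uniform on $\{\pm\kappa/\sqrt p\}^p$. This is Ingster's prior [14]. It gives
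$$\mathbb E_0Z^2=\cosh(d\kappa^2/p)^p\le\exp\min\{d\kappa^2,d^2\kappa^4/(2p)\}.$$
This covers $d\le c(L+\sqrt{pL})/\kappa^2$, and settles $\kappa\le1$. Now let $\kappa>1$.

*Contamination.* Change from $(1-\varepsilon)N(0,I)+\varepsilon N(\kappa e_1,I)$ to $N(\kappa e_1,I)$. Then $Z\le\varepsilon^{-d}$, which covers $d\le cL/\log(1/\varepsilon)$.

*Tails.* Put $\eta=c_1\kappa^{-v}$ under (P) and $\eta=c_1e^{-\kappa^\theta}$ under (G). Choose $c_1$ so that $\eta\kappa^2\le1/4$ for all $\kappa>1$. Before the change, let the first coordinate be
$$\kappa\frac{\beta-\eta}{1-\eta}+\big(\beta+s(1-\beta)\big)g,$$
where $\beta\sim\mathrm{Bernoulli}(\eta)$ and $g\sim N(0,1)$ are independent. Choose $s\in[0,1]$ to make the variance 1.

This variable is centred and has $L^q$ norm $O(\sqrt q+\kappa\eta^{1/q})$, so the law belongs to the class. The law also dominates $\eta N(\kappa e_1,I)$. Changing to $N(\kappa e_1,I)$ gives $Z\le\eta^{-d}$, which covers the remaining term of $L/R$. ∎

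## 7. Proof of Theorem 3

Constants here are absolute. We draw the outliers from a finite random pool and correlate the inlier mean with the pool. This lets independent outliers imitate the dependent ones available to the oblivious adversary of [2].

**Construction.** Put $K=\lfloor p\varepsilon^2/\kappa^2\rfloor$, and draw $z_1,\dots,z_K$ independently from $N(0,I)$. In case (a), every $H_i$ is uniform on these points. In case (b), $n\le K$ and $H_i=\delta_{z_i}$. The null has $\mu=0$. The alternative has
$$\mu=-a\sum_{j=1}^Kz_j,\qquad a=\frac{2\varepsilon}{(1-\varepsilon)K}.$$
Here $|\mu|^2\sim a^2K\chi_p^2$ and $a^2Kp\in[4\kappa^2,5\kappa^2]$. So $|\mu|\in[\kappa,3\kappa]$ with probability at least $0.999$. It suffices to show that the two mixture laws of the data are within total variation $0.05$.

Put $a'=a/(1-\varepsilon)$ and $h=pa'^2n\asymp n\kappa^4/(p\varepsilon^2)$. Let $\rho=\varepsilon^2n^2/K$ in case (a), and $\rho=0$ in case (b). In both cases $n\le cp\varepsilon^2/\kappa^2\le p$, and substitution gives
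$$h\lesssim c,\qquad h\rho\lesssim c^3,\qquad h\varepsilon\sqrt n\lesssim c^{3/2}.\tag{7}$$

**Conditioning.** Reveal which observations coincide, and the number $m$ of outlier values seen exactly once. This information has the same law under both hypotheses.

Keep one copy of each distinct value. Let $n'$ be the number of distinct values. Of these, say $r$ were repeated and $N=n'-r$ were not. Put $d=n-n'\ge r$. The number of outlier draws is $o=m+r+d\sim\mathrm{Bin}(n,\varepsilon)$.

Counting coinciding pairs gives $\mathbb Ed\le\rho$. With probability at least $0.97$, therefore,
$$o\le100\varepsilon n,\qquad(o-\varepsilon n)^2\le100\varepsilon n,\qquad d\le100\rho.\tag{8}$$
Fix revealed information satisfying (8). Then $N\ge n-o\ge0.9n$.

Let $y\in\{0,1\}^{n'}$ indicate the outlier values. It equals 1 on the $r$ repeated values and on a uniformly random $m$-subset of the others. Put $e=\mathbf 1-y$ and $x=y-\varepsilon\mathbf 1$.

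Under the null, the $p$ columns of the $n'\times p$ data matrix are independent $N(0,I)$. Under the alternative, given $y$, they are independent $N(0,I+A)$, where
$$A=a^2K\,ee^\top-a(ey^\top+ye^\top)=-a'(ex^\top+xe^\top).$$
Since $|e|^2\le n$ and $|x|^2\lesssim\varepsilon n$,
$$p\|A\|^4\lesssim(h\varepsilon\sqrt n)^2\,n/p\lesssim c^3.$$
In particular $\|A\|\le1/2$ for small $c$.

**Second moment.** Let tildes denote an independent copy of $y$ and its derived quantities. Gaussian integration gives, for the conditional laws,
$$1+\chi^2=\mathbb E\det(I-A\tilde A)^{-p/2}\le\mathbb E\exp\Big(\frac p2\operatorname{tr}A\tilde A+p\|A\|^2\|\tilde A\|^2\Big).\tag{9}$$
The inequality follows from the power series of $\log\det$, because $A\tilde A$ has rank at most 2.

Put $W=\langle x,\tilde x\rangle$ and
$$s=\langle\mathbf 1,x\rangle=(o-\varepsilon n)-(1-\varepsilon)d.$$
The number $s$ is fixed by the conditioning. By (8) and $d\le n$, we have $s^2/n\lesssim1+\rho$. Since $e=(1-\varepsilon)\mathbf 1-x$ and $|W|\le n$,
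$$\frac p2\operatorname{tr}A\tilde A=pa'^2\Big[\langle e,\tilde e\rangle W+\big((1-\varepsilon)s-W\big)^2\Big]\lesssim h(|W|+1+\rho).\tag{10}$$
Next, $m-\varepsilon N=s-(1-\varepsilon)r$, so
$$0\le\mathbb EW=|\mathbb Ex|^2=(1-\varepsilon)^2r+\frac{(m-\varepsilon N)^2}N\lesssim1+\rho.$$

Finally, $W-\mathbb EW=O-\mathbb EO$, where $O$ is the overlap of two independent uniform $m$-subsets of $[N]$. This overlap is hypergeometric, with mean $m^2/N\lesssim\varepsilon^2n$. Its moment generating function is at most that of the corresponding binomial [12, Theorem 4]. Hence
$$\mathbb E\exp\big(\pm\lambda(O-\mathbb EO)\big)\le\exp(\lambda^2\mathbb EO)\qquad(0\le\lambda\le1).$$
Taking $\lambda=(1+\mathbb EO)^{-1/2}$ gives $\mathbb E\exp(\lambda|W-\mathbb EW|)\le6$. By (7), $Ch\le\lambda$ for small $c$. Jensen's inequality then gives $\mathbb E\exp(Ch|W-\mathbb EW|)\le6^{Ch/\lambda}$.

Combining this with (9) and (10),
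$$\log(1+\chi^2)\lesssim h(1+\rho+\varepsilon\sqrt n)+c^3\lesssim c.$$
For small $c$, the conditional total variation is at most $0.02$. Adding the failure probability of (8) gives $0.05$, which proves the testing claim.

For change detection, place $\Delta$ uncontaminated $N(0,I)$ observations before the sample. The null mixture consists of streams without a change, so it stops by time $\Delta+n$ with probability at most $\alpha$. The alternative mixture, conditioned on $|\mu|\in[\kappa,3\kappa]$, therefore does so with probability at most $\alpha+0.1$. ∎

## References

1. E. Y. N. Tang, Y. Chen, M. Li, Y. Yu. Online change point detection under heavy-tailedness and contamination. arXiv:2606.09737.
2. C. Canonne, S. Hopkins, J. Li, A. Liu, S. Narayanan. The full landscape of robust mean testing: sharp separations between oblivious and adaptive contamination. FOCS 2023; arXiv:2307.10273.
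3. Y. Li, M. Neykov. Efficient robust constrained signal detection via Kolmogorov width approximations. arXiv:2605.11238.
4. M. Li, Y. Chen, T. Wang, Y. Yu. Robust mean change point testing in high-dimensional data with heavy tails. arXiv:2305.18987.
5. I. Diakonikolas, D. Kane, A. Pensia. Outlier robust mean estimation with subgaussian rates via stability. arXiv:2007.15618.
6. Y.-H. Huang, V. Veeravalli. High probability latency sequential change detection over an unknown finite horizon. arXiv:2408.05817. See also arXiv:2511.12803.
7. T. L. Lai. Information bounds and quick detection of parameter changes in stochastic systems. *IEEE Trans. Inform. Theory*, 1998.
8. J. Batson, D. Spielman, N. Srivastava. Twice-Ramanujan sparsifiers. *SIAM J. Comput.*, 2012. N. Srivastava, R. Vershynin. Covariance estimation for distributions with $2+\varepsilon$ moments. *Ann. Probab.*, 2013.
9. R. I. Oliveira. The lower tail of random quadratic forms with applications to ordinary least squares. *Probab. Theory Related Fields*, 2016.
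10. I. Diakonikolas, G. Kamath, D. Kane, J. Li, A. Moitra, A. Stewart. Being robust (in high dimensions) can be practical. ICML 2017.
11. A. Kuchibhotla, A. Chakrabortty. Moving beyond sub-Gaussianity in high-dimensional statistics. *Inf. Inference*, 2022.
12. W. Hoeffding. Probability inequalities for sums of bounded random variables. *JASA*, 1963.
13. G. Lugosi, S. Mendelson. Robust multivariate mean estimation: the optimality of trimmed mean. *Ann. Statist.*, 2021.
14. Yu. Ingster, I. Suslina. *Nonparametric Goodness-of-Fit Testing Under Gaussian Models*. Springer, 2003.
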